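\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\lead}{\operatorname{lead}\nolimits}
\newcommand{\ini}{\operatorname{in}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakt}{\mathfrak{t}}
\renewcommand{\L}{\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{Resolutions over graded and finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L=kQ/I$, where $I$ is any homogeneous or admissible ideal of
relations. We show that the elements of $kQ$ that describe the minimal
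right resolution of the vertex simple modules determine, with no
further choices, a minimal bimodule resolution of $\L$, and we give a
closed formula for all its differentials. They also determine a
comultiplicative structure, which is a minimal model of $\L$, a minimal
left resolution, and the cup product in Hochschild cohomology. This
removes the Koszul hypothesis from the results of Green, Hartman,
Marcos and Solberg.
\end{abstract}

\maketitle

\section*{Introduction and preliminaries}
Let $\L=kQ/I$ be a quotient of the path algebra of a finite quiver over
a field $k$. In \cite{GSZ} the minimal right resolution of the vertex
simple modules is described by elements $f^n_i$ and ${f^n_j}'$ of $kQ$.
For a Koszul algebra, Green, Hartman, Marcos and Solberg \cite{GHMS}
found scalars $c_{pq}(n,i,r)$ with
\begin{equation}\label{eq:GHMS}
f^n_i=\sum_{p,q}c_{pq}(n,i,r)f^r_pf^{n-r}_q,
\end{equation}
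and used them to write down a minimal left resolution and a minimal
bimodule resolution. The same scalars give the cup product in
Hochschild cohomology \cite{BGSS}. We extend these results to every
homogeneous ideal and every admissible ideal. In particular, up to
Morita equivalence, we cover all finite dimensional algebras over an
algebraically closed field.

The terms of the minimal bimodule resolution are known from \cite{H}.
Formulas for the differentials are known for monomial algebras
\cite{Ba}, for $s$-Koszul algebras \cite{BM}, and in low degrees in
general \cite{GS}; the lack of a recipe for the higher ones is noted,
for instance, in \cite[Section 3]{ES}. There are also general methods
of construction. Butler and King \cite{BK} give one for homogeneous and
admissible ideals, Sk\"oldberg \cite{Sk} passes from a one-sided to a
two-sided resolution by homological perturbation, and Chouhy and
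Solotar \cite{CS} build a resolution, not always minimal, from a
reduction system. Similarly, minimal models can be obtained by choosing
a contraction of the bar complex (see \cite{LPWZ}), and they are known
explicitly for monomial algebras \cite{T}. Chuang and King \cite{CK}
attach a free algebra resolution to a presentation.

We use two established ideas: the resolution by powers of $I$
\cite{Gr,Bo,BK}, and the removal of contractible summands by a geometric
series, as in perturbation theory. Our observation is that the elements
of \cite{GSZ} already split the resolution by powers of $I$, and do so
by right $kQ$-linear maps. This yields formulas in the $f^n_i$ and
${f^n_j}'$ alone.

We now fix notation. Let $R=kQ$, let $S$ and $V$ be the spans of the
vertices and of the arrows, and let $J=VR$. Unadorned tensor products
are over $S$. Throughout, $I\subseteq J^2$ is either \emph{homogeneous}
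for path length, in which case all elements are chosen homogeneous, or
\emph{admissible}, that is, $J^\ell\subseteq I$ for some $\ell$. Put
$\rrad=J/I$, so that $\L/\rrad=S$. A bar denotes a residue class in
$\L$. A non-zero element $x$ is \emph{uniform} if
$x=\frako(x)x\frakt(x)$ for vertices $\frako(x)$ and $\frakt(x)$.

Following \cite{GSZ}, we fix uniform elements $f^n_i$ and ${f^n_j}'$
generating direct sums $F_n=\amalg_i f^n_iR$ and
$F'_n=\amalg_j{f^n_j}'R$. The $f^0_i$ are the vertices, the $f^1_i$ are
the arrows, $F_0'=F_1'=0$, and for $n\geq2$
\begin{equation}\label{eq:GSZ}
F_{n-1}\cap F_{n-2}I=F_n\amalg F'_n,\qquad F'_n\subseteq F_{n-1}I,
\qquad F_n\subseteq F_{n-1}J.
\end{equation}
The modules $L^n=F_n/F_nI$, with the maps induced by inclusion, form a
minimal projective resolution $\mathbb L$ of the right $\L$-module $S$.
Let $W_n$ be the span of the $f^n_i$, and write
$f^n_i=\sum_jf^{n-1}_jh^n_{ji}$ with $h^n_{ji}$ in $J$.

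Such a family always exists. Indeed, $K=F_{n-1}\cap F_{n-2}I$ has the
form $\amalg g_iR$ with $g_i$ uniform \cite{G}, and it maps onto the
$n$-th syzygy $K/F_{n-1}I$ of $S$. Take for the $f^n_i$ a subset of the
$g_i$ giving a basis of the top of this syzygy. From each remaining
$g_j$ subtract an element of $F_n$ with the same image and the same
endpoints to get ${f^n_j}'$. In the admissible case each $W_n$ is finite
dimensional.

Put $G_{2m}=I^m$ and $G_{2m+1}=JI^m$, and let
\[A_n=F'_n+F'_{n-2}I+F'_{n-4}I^2+\cdots,\]
with $A_n=0$ for $n\leq 1$. We shall see that
$G_n=F_n\amalg A_n\amalg A_{n-1}$. Denote the projections onto the
first two summands by
\[\pi_n\colon G_n\to F_n,\qquad
\alpha_n\colon G_n\to A_n\subseteq G_{n+1}.\]

Let $M$ be the path algebra of the graded quiver with the vertices of
$Q$ and with an arrow
$\gen{f^n_i}\colon\frako(f^n_i)\to\frakt(f^n_i)$ of degree $n-1$ for
all $i$ and $n\geq1$. We call its arrows \emph{letters} and its paths
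\emph{words}, and we identify $\gen{f^1_i}$ with $f^1_i$. In the
admissible case we complete $M$ in each degree with respect to the
number of letters. A \emph{differential} is a (continuous) derivation
of degree $-1$ and square zero. The main result of Section
\ref{section:1} is the following.

\begin{Theorem}
The family $\{f^n_i,{f^n_j}'\}$ determines, by the formulas
\eqref{eq:Phi} and \eqref{eq:d} below, a differential $d$ on $M$ with
homology $\L$, concentrated in degree $0$. For $n\geq 2$,
\[d\gen{f^n_i}\in(-1)^n\sum_j\gen{f^{n-1}_j}h^n_{ji}
+\sum_{r=1}^{n-2}\sum_p\gen{f^r_p}M.\]
If $\L$ is Koszul, then
$d\gen{f^n_i}=\sum_{r,p,q}(-1)^{r+1}c_{pq}(n,i,r)
\gen{f^r_p}\gen{f^{n-r}_q}$, and these scalars satisfy
\eqref{eq:GHMS}.
\end{Theorem}

Thus $(M,d)$ is a minimal model of $\L$ that extends the given
resolution $\mathbb L$. To state the main result of Section
\ref{section:2}, define a left $\L$-linear operator $\theta$ on
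$\L\otimes R$ by $\theta(\L\otimes S)=0$ and
$\theta(1\otimes vb)=\overline v\otimes b$ for $v$ in $V$ and $b$ in
$R$. Put
\[\sigma_n=\theta\quad(n\text{ odd}),\qquad
\sigma_n=-(\theta+\theta^2+\theta^3+\cdots)\quad(n\text{ even}).\]
We let $\pi_n$ and $\alpha_n$ act on the second factor of
$\L\otimes G_n$.

\begin{Theorem}
The bimodules
$P^n=\L\otimes F_n/F_nI\simeq
\amalg_i\L\frako(f^n_i)\otimes_k\frakt(f^n_i)\L$ form a minimal
projective bimodule resolution of $\L$, with differential
\begin{equation}\label{eq:delta}
\delta^n(1\otimes f^n_i)=(-1)^n\Big(1\otimes f^n_i-
\sum_{j\geq0}\pi_{n-1}(\sigma_n\alpha_{n-1})^j\sigma_n
(1\otimes f^n_i)\Big)
\end{equation}
for $n\geq1$. The sum is finite.
\end{Theorem}

The left resolution and the cup product follow as corollaries. In
Section \ref{section:3} we show that \eqref{eq:GHMS} itself does not
extend, even with coefficients in $R$, and that some hypothesis on $I$
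is needed. We also determine when the completion of $M$ can be avoided
for a given family.

\section{A comultiplicative structure without the Koszul hypothesis}
\label{section:1}

In this section we construct the differential $d$. We first put a
differential on a larger tensor algebra $N$, whose generators are right
bases of the ideals $G_n$. The unwanted generators are then removed by
means of the following decomposition.

\begin{lem}\label{lem:split}
For all $n\geq0$ we have $G_n=F_n\amalg A_n\amalg A_{n-1}$ as
$S$-$R$-bimodules. In particular $A_n\subseteq G_{n+1}$.
\end{lem}
\begin{proof}
We claim that $F_{n-2}I=F_n\amalg F'_n\amalg F'_{n-1}$ for $n\geq2$.
For $n=2$ this is \eqref{eq:GSZ}. For $n\geq3$ we have
\[F'_{n-1}\subseteq F_{n-2}I\subseteq F_{n-2}\cap F_{n-3}I
=F_{n-1}\amalg F'_{n-1}.\]
Hence $F_{n-2}I=(F_{n-1}\cap F_{n-2}I)\amalg F'_{n-1}$, which gives the
claim. The lemma is clear for $n\leq1$. For $n\geq 2$, induction gives
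\begin{align*}
G_n=G_{n-2}I&=F_{n-2}I\amalg A_{n-2}I\amalg A_{n-3}I\\
&=F_n\amalg(F'_n\amalg A_{n-2}I)\amalg(F'_{n-1}\amalg A_{n-3}I).\qedhere
\end{align*}
\end{proof}

Let $X$ be the span of the $f^2_i$ and the ${f^2_j}'$. Multiplication
identifies $X\otimes R$ with $I$. Hence $G_n=U_n\otimes R$, where
$U_{2m}=X^{\otimes m}$ and $U_{2m+1}=V\otimes X^{\otimes m}$. For $x$ in
$X$, let $\sum x'\otimes x''$ be the result of cutting each path of $x$
in all possible ways into two paths of positive length. Define
$S$-$R$-bimodule maps $\tau_n\colon G_n\to J\otimes G_{n-1}$ by
\[\tau_{2m+1}(vy)=v\otimes y,\qquad
\tau_{2m+2}(xy)=-\sum x'\otimes x''y\]
for $v$ in $V$, $x$ in $X$ and $y$ in $I^m$. A map from $G_n$ to a left
$R$-module is always extended left $R$-linearly to $R\otimes G_n$.

Let $E=T_S(V\amalg\epsilon(X)\amalg\eta(X))$, where $V$ has degree $0$,
and $\epsilon(X)$ and $\eta(X)$ are copies of $X$ in degrees $1$ and
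$2$. Extend $\epsilon$ and $\eta$ to right $R$-linear maps $I\to E$. As
a left $R$-module,
$E=R\otimes(S\amalg\epsilon(X)E\amalg\eta(X)E)$ is projective. Define
left $R$-linear maps $\kappa,\nabla\colon E\to E$, both zero on $R$, by
\begin{align*}
\kappa(\epsilon(x)\xi)&=0,&
\nabla(\epsilon(x)\xi)&=x\xi-\eta(x)\kappa\xi-\epsilon(x)\nabla\xi,\\
\kappa(\eta(x)\xi)&=x\xi,&
\nabla(\eta(x)\xi)&=\epsilon(x)\xi+\eta(x)\nabla\xi.
\end{align*}
Put $N=\Ker\kappa$. For $v$ in $V$, $z$ in $I$, $x_i$ in $X$ and $b$ in
$R$, define $\zeta\colon JI\to E$ and $\eta_m\colon I^m\to E$ by
\[\zeta(vz)=v\eta(z)-\eta(vz),\qquad
\eta_m(x_1\cdots x_mb)=\eta(x_1)\cdots\eta(x_m)b.\]
Since $\kappa$ vanishes on $\epsilon(X)E$ and on $\zeta(JI)E$, we obtain
right $R$-linear maps $[\ ]_n\colon G_n\to N_{n-1}$ by setting
\[[b]_1=b,\qquad [xy]_{2m+2}=\epsilon(x)\eta_m(y),\qquad
[vxy]_{2m+3}=\zeta(vx)\eta_m(y)\]
for $b$ in $J$, $x$ in $X$ and $y$ in $I^m$.

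\begin{lem}\label{lem:N}
The space $N$ is a subalgebra of $E$, and $\nabla$ is a differential on
$N$. With $U=\amalg_{n\geq1}U_n$, the maps $[\ ]_n$ induce an algebra
isomorphism $T_S(U)\to N$.
\end{lem}
\begin{proof}
We show that $\nabla^2=\kappa$ by induction on the degree. If this holds
up to the degree of $\xi$, then
$\nabla\kappa\xi=\nabla^3\xi=\kappa\nabla\xi$, and expanding gives
\begin{align*}
\nabla^2(\eta(x)\xi)&=x\xi+\eta(x)(\nabla^2-\kappa)\xi=x\xi,\\
\nabla^2(\epsilon(x)\xi)&=\epsilon(x)(\nabla^2-\kappa)\xi
+\eta(x)(\kappa\nabla-\nabla\kappa)\xi=0.
\end{align*}
For $a$ in $N$ the definitions give $\kappa(\xi a)=\kappa(\xi)a$.
Induction on the degree $|\xi|$ then gives
$\nabla(\xi a)=\nabla(\xi)a+(-1)^{|\xi|}\xi\nabla a$. This proves the
first assertion.

The image of $\kappa$ lies in $IE$. Since $E$ is left projective,
$\kappa$ maps $\eta(X)E\simeq I\otimes_RE$ bijectively onto $IE$. Hence
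$E=N\amalg\eta(X)E$. By iteration $E=C\otimes N$, where
$C=T_S(\eta(X))$. Therefore
\[N\simeq E/\eta(X)E=S\amalg\big((V\amalg\epsilon(X))\otimes C\otimes N\big).\]
As $\zeta(vx)\equiv v\eta(x)$ modulo $\eta(X)E$, this says that
$N=S\amalg([U]\otimes N)$ by multiplication. Induction on tensor length
shows that $T_S(U)\to N$ is injective.

For surjectivity write $a$ in $N$ as $s+\sum va_v+\sum[u]a_u$, with $s$
in $S$, arrows $v$, generators $[u]$ of positive degree, and $a_v,a_u$
in $N$. The $a_u$ have smaller degree than $a$. Let $\ini(a)$ be the
greatest length of a path of $Q$ with which a monomial of $a$ in $E$
begins. A monomial $w$ of $a_v$ either begins in $\eta(X)$, or $vw$
occurs in $a$. So $\ini(a_v)<\ini(a)$ if $\ini(a)>0$, and
$a_v\in N\cap\eta(X)E=0$ otherwise. We conclude by induction on the
degree and on $\ini(a)$.
\end{proof}

The algebra $N$ is in the spirit of the construction in \cite{CK}, and
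we do not claim that it is essentially different. What we need is its
differential modulo words with two generators of positive degree.

\begin{lem}\label{lem:rho}
For $n\geq3$ define a right $R$-linear map $\rho_n$ on $G_n$ by
\begin{equation}\label{eq:rho}
\nabla[z]_n=(-1)^n\big([z]_{n-1}-[\tau_nz]_{n-1}\big)+\rho_n(z).
\end{equation}
Then $\rho_n(z)$ lies in $N_{>0}^2$. In particular it involves only
generators from $U_1,\dots,U_{n-2}$.
\end{lem}
\begin{proof}
For $x,\tilde x$ in $X$ and $y$ in $I^m$ the definitions give
\begin{align}
\nabla[vxy]_{2m+3}&=\big(v\epsilon(x)-\epsilon(vx)\big)\eta_m(y)
+\zeta(vx)\nabla\eta_m(y),\label{eq:odd}\\
\nabla[x\tilde xy]_{2m+4}&=
\Big(\zeta(x\tilde x)+\sum x'\zeta(x''\tilde x)\Big)\eta_m(y)
-\epsilon(x)\nabla\eta_{m+1}(\tilde xy).\label{eq:even}
\end{align}
Here the large bracket is the telescoping expansion of
$x\eta(\tilde x)-\eta(x)\tilde x$.

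Consider the left ideal $Z=EN_{>0}=CN_{>0}$ of $E$. Both $\epsilon(I)Z$
and $\zeta(JI)Z$ lie in $N_{>0}^2$. The element $\nabla\eta_m(y)$ is the
sum of the terms obtained by replacing one $\eta$ by $\epsilon$, so it
lies in $Z$. Moreover $b\eta_m(y)\equiv\eta_m(by)$ modulo $Z$ for $b$ in
$R$. It suffices to see this for an arrow, and there it follows by
induction on $m$ from
\[v\eta_m(xy)=[vxy]_{2m+1}+\eta(vx)\eta_{m-1}(y)\qquad(y\in I^{m-1}).\]
Consequently, modulo $N_{>0}^2$, we have
$\epsilon(z)\eta_m(y)\equiv[zy]_{2m+2}$ for $z$ in $I$, and
$\zeta(z)\eta_m(y)\equiv[zy]_{2m+3}$ for $z$ in $JI$. Substituting in
\eqref{eq:odd} and \eqref{eq:even} proves the first claim. The second
holds because $\rho_n(z)$ has degree $n-2$.
\end{proof}

To express $\rho_n$ in the generators, one replaces $v\eta(x)$ by
$\zeta(vx)+\eta(vx)$ in \eqref{eq:odd} and \eqref{eq:even} until no
arrow stands directly before an $\eta$. For instance $\rho_3=0$ and
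$\rho_4(x\tilde x)=-[x]_2[\tilde x]_2$.

Acyclicity will come from a standard comparison argument, which we state
in a form that is also useful in Section \ref{section:3}. Let $M'$ be
the tensor algebra over $S$ on bimodules $Y_r$ of degree $r-1$, for
$r\geq1$. It may be completed if every $Y_r$ is finite dimensional. Put
$Y_0=S$ and $M'_+=\amalg_{r\geq1}Y_r\otimes M'$. Let $d$ be a
differential with image in $M'_+$ such that $H_0(M')=\L$ as augmented
algebras over $S$. For $a$ in $M'_+$ of degree $r-1$, let $\lead(a)$ be
its component in $Y_r\otimes M'_0$. Let $\mathbb L(M')$ be the complex
with terms $Y_r\otimes\L$, whose differential is induced by
$\lead\circ d$ for $r\geq2$ and by multiplication for $r=1$.

\begin{lem}\label{lem:compare}
Let $n\geq1$, and suppose that $H_j(M')=0$ for $0<j<n$. Then $\lead$
induces an isomorphism
$S\otimes_\L H_n(M')\to H_{n+1}(\mathbb L(M'))$.
\end{lem}
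\begin{proof}
The cone $\amalg_{r\geq0}Y_r\otimes M'$ of the inclusion
$M'_+\subseteq M'$ has homology $S$, in degree $0$. Filtering by $r$
gives a first quadrant spectral sequence with
\[E^2_{r,j}=H_r\big(\mathbb L(M')\otimes_\L H_j(M')\big).\]
The rows $0<j<n$ vanish, so the differential
$E^{n+1}_{n+1,0}\to E^{n+1}_{0,n}$ is an isomorphism from
$H_{n+1}(\mathbb L(M'))$ to $S\otimes_\L H_n(M')$. A cycle $a$ of
$M'_+$, viewed in the cone, has boundary $a$ in $Y_0\otimes M'$. So the
inverse is induced by $\lead$, up to sign.
\end{proof}

We now define $d$. Let $\gen{\ }_n\colon F_n\to M_{n-1}$ be the right
$R$-linear map with $\gen{f^n_i}_n=\gen{f^n_i}$. Thus
$\gen{f^n_i}_{n-1}=\sum_j\gen{f^{n-1}_j}h^n_{ji}$. By Lemma
\ref{lem:N}, an algebra homomorphism $\Phi\colon N\to M$ that is the
identity on $R$ is given by $S$-$R$-bimodule maps
$\Phi_n=\Phi[\ ]_n\colon G_n\to M_{n-1}$ for $n\geq 2$. We set
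\begin{equation}\label{eq:Phi}
\Phi_n=\sum_{j\geq0}
\big(\gen{\pi_n(-)}_n+(-1)^n\Phi\rho_{n+1}\alpha_n\big)
(\tau_{n+1}\alpha_n)^j.
\end{equation}
By Lemma \ref{lem:rho} the right hand side involves only the $\Phi_r$
with $r<n$. The image of $(\tau_{n+1}\alpha_n)^j$ lies in
$J^j\otimes G_n$. So the sum is finite on each element in the
homogeneous case, and it converges in the admissible case. Let $d$ be
the derivation of $M$ with $d(V)=0$ and
$d\gen{f}_n=\Phi\nabla[f]_n$ for $f$ in $W_n$ and $n\geq 2$. That is,
$d\gen f_2=f$, and
\begin{equation}\label{eq:d}
d\gen f_n=(-1)^n\big(\gen f_{n-1}-\Phi_{n-1}\tau_nf\big)+\Phi\rho_nf
\qquad(n\geq3).
\end{equation}

\begin{thm}\label{thm:comult}
Let $I$ be homogeneous or admissible. Then $d^2=0$, and the following
hold.
\begin{enumerate}
\item[(a)] For $n\geq2$, every word of $d\gen{f^n_i}$ has at least two
letters, and
$\lead d\gen{f^n_i}=(-1)^n\sum_j\gen{f^{n-1}_j}h^n_{ji}$.
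\item[(b)] $H_0(M)=\L$, and $H_j(M)=0$ for $j>0$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:Phi}, the map $\Phi_n$ equals $\gen{\ }_n$ on $F_n$ and
vanishes on $A_{n-1}$. For $z$ in $A_n$ it satisfies
$\Phi_nz=\Phi_n\tau_{n+1}z+(-1)^n\Phi\rho_{n+1}z$. By \eqref{eq:rho}
this means that
\begin{equation}\label{eq:killed}
\Phi\nabla[z]_{n+1}=0\qquad(z\in A_n).
\end{equation}

We claim that $\Theta=d\Phi-\Phi\nabla$ is zero. It is a derivation
along $\Phi$ that vanishes on $R$, so it is $R$-bilinear. Let $n\geq2$,
and assume that $\Theta[G_r]_r=0$ for $r<n$. Then $\Theta$ vanishes on
$[F_n]_n$ by the definition of $d$. It vanishes on $[A_{n-1}]_n$ because
$\Phi$ and $\Phi\nabla$ both do. For $z$ in $A_n$, equation
\eqref{eq:killed} and $\nabla^2=0$ give $\Theta\nabla[z]_{n+1}=0$, while
$\Theta\rho_{n+1}z=0$ by induction. Hence
$\Theta[z]_n=\Theta[\tau_{n+1}z]_n$. By Lemma \ref{lem:split}, for every
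$z$ in $G_n$ and every $j$ we obtain
\[\Theta[z]_n=\Theta[(\tau_{n+1}\alpha_n)^jz]_n\in J^jM.\]
So $\Theta[z]_n=0$, which proves the claim. It follows that
$d^2\gen f_n=\Phi\nabla^2[f]_n=0$.

Part (a) is clear for $n=2$. For $n\geq 3$ it follows from
\eqref{eq:d}, since $h^n_{ji}\in J$, $\Phi_{n-1}\tau_nf\in JM_{>0}$ and
$\Phi\rho_nf\in M_{>0}^2$.

The kernel of $M_0\to\L$ is $IM_0$, and it contains $d(M_1)$. The two
are equal, since $d\Phi_2z=\Phi\nabla[z]_2=z$ for $z$ in $I$. Thus
$H_0(M)=\L$. By (a), the complex $\mathbb L(M)$ is $\mathbb L$ up to
signs. If $n>0$ were least with $H_n(M)\neq0$, then Lemma
\ref{lem:compare} would give $H_n(M)=\rrad H_n(M)$. This is impossible,
as either $\rrad$ is nilpotent or $H_n(M)$ is non-negatively graded by
path length.
\end{proof}

The comultiplicative structure of \cite{GHMS} is the case in which $d$
is quadratic.

\begin{cor}\label{cor:koszul}
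Let $I$ be homogeneous. Then $\L$ is Koszul if and only if there are
scalars such that, for all $n\geq 2$ and all $i$,
\[d\gen{f^n_i}=\sum_{r=1}^{n-1}(-1)^{r+1}\sum_{p,q}c_{pq}(n,i,r)
\gen{f^r_p}\gen{f^{n-r}_q}.\]
In that case these scalars satisfy \eqref{eq:GHMS}.
\end{cor}
\begin{proof}
If $d$ is quadratic, then all $h^n_{ji}$ lie in $V$, so $\L$ is Koszul.
Conversely, let $\L$ be Koszul, so that $W_n\subseteq V^n$. If a word of
$d\gen{f^n_i}$ has letters from $W_{n_1},\dots,W_{n_l}$, then
$\sum n_j=n$ by length and $\sum(n_j-1)=n-2$ by degree. Hence $l=2$.

Write $d=\sum(-1)^{r+1}\Delta_{r,t}$ with
$\Delta_{r,t}\colon W_{r+t}\to W_r\otimes W_t$. Then $d^2=0$ says that
these maps are coassociative. Let $\mu$ be multiplication in $R$. By
Theorem \ref{thm:comult}(a), $\mu\Delta_{r,1}$ is the identity. For
$t\geq2$ we get
\[\mu\Delta_{r,t}=\mu(1\otimes\Delta_{t-1,1})\Delta_{r,t}
=\mu(\Delta_{r,t-1}\otimes1)\Delta_{r+t-1,1},\]
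which is the identity by induction on $t$.
\end{proof}

\section{A closed formula for the minimal bimodule resolution}
\label{section:2}

In this section we prove formula \eqref{eq:delta}. From Section
\ref{section:1} the proof needs only Lemma \ref{lem:split} and the maps
$\tau_n$. We then deduce the left resolution and, using $d$, the cup
product.

For $s\geq2$ put $\nu_s(2m)=ms$ and $\nu_s(2m+1)=ms+1$.

\begin{thm}\label{thm:bimod}
Let $I$ be homogeneous or admissible, and let $P^n=\L\otimes F_n/F_nI$.
Formula \eqref{eq:delta} and the multiplication $P^0\to\L$ define a
minimal projective bimodule resolution $(\mathbb P,\delta)$ of $\L$.

If $\rrad^\ell=0$, only the terms with $j\leq\ell-2$ occur in
\eqref{eq:delta}. If $I\subseteq J^s$ is homogeneous and $f^n_i$ has
length $l$, only the terms with $j\leq l-\nu_s(n)$ occur.
\end{thm}
\begin{proof}
On $\L\otimes G_n$ the operator $\sigma_n$ is induced by $\tau_n$. This
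is clear for odd $n$. For even $n$, the element $-\sigma_n(1\otimes xy)$
is a sum over the cuts of $xy$, and the cuts at or beyond the end of $x$
contribute a multiple of $\overline x=0$. So $\sigma_n$ restricts to a
$\L$-$R$-bimodule map $\L\otimes G_n\to\rrad\otimes G_{n-1}$.

It follows that $(\alpha_{n-1}\sigma_n)^j(1\otimes f^n_i)$ lies in
$\rrad^j\otimes G_n$, and that the $j$-th term of \eqref{eq:delta} lies
in $\rrad^{j+1}\otimes F_{n-1}$. As $G_n\subseteq J^{\nu_s(n)}$ when
$I\subseteq J^s$, both bounds follow. In the same way,
$\sigma_{n+1}\alpha_n$ is locally nilpotent on $\L\otimes G_n$.

Put $D_n=1-\sigma_n$. As an operator on $\L\otimes R$ it is $1-\theta$
for odd $n$ and $(1-\theta)^{-1}$ for even $n$. Hence
\[D_nD_{n+1}=D_{n+1}D_n=1.\]
Let $\mathbb G^n=\L\otimes G_n/G_{n+2}$. Since $G_{n+2}=G_nI$, the $D_n$
induce bimodule maps $\mathbb G^n\to\mathbb G^{n-1}$, and the displayed
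identity shows that they form a complex. If $n\geq1$ and
$\xi\in\L\otimes G_n$ represents a cycle, then $D_n\xi$ lies in
$\L\otimes G_{n+1}$, and $\xi=D_{n+1}(D_n\xi)$ represents a boundary.
The cokernel of $D_1$ is $\L\otimes_R\L=\L$. So $\mathbb G$ is a
resolution of $\L$.

By Lemma \ref{lem:split} we have
$\mathbb G^n=P^n\amalg\mathcal A^n\amalg\mathcal B^n$, where both
$\mathcal A^n$ and $\mathcal B^{n+1}$ are copies of
$\L\otimes A_n/A_nI$. The map $\gamma_n=1-\sigma_{n+1}\alpha_n$ is an
automorphism of $\mathbb G^n$. It is the identity on $P^n$ and on
$\mathcal B^n$. Its restriction to $\mathcal A^n$ is the restriction of
$D_{n+1}$ to $\mathcal B^{n+1}$. Therefore $D_{n+1}$ is injective on
$\mathcal B^{n+1}$, and
\[\mathbb G^n=P^n\amalg D_{n+1}\mathcal B^{n+1}\amalg\mathcal B^n.\]
The projection onto $P^n$ in this decomposition is
$\pi_n\gamma_n^{-1}=\sum_j\pi_n(\sigma_{n+1}\alpha_n)^j$.

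The last two summands form a contractible subcomplex of $\mathbb G$. The
quotient is thus a resolution of $\L$ with terms $P^n$ and differential
$\pi_{n-1}\gamma_{n-1}^{-1}(1-\sigma_n)$. Since $F_n\subseteq F_{n-1}$,
this differential is $(-1)^n\delta^n$. The bimodule
$P^n\simeq\L\otimes W_n\otimes\L$ is projective. Finally, the first term
of \eqref{eq:delta} lies in $P^{n-1}\rrad$ and the others lie in
$\rrad P^{n-1}$, so the resolution is minimal.
\end{proof}

For an $s$-Koszul algebra each $f^n_i$ has length $\nu_s(n)$, so only
the term $j=0$ remains. If $\L$ is Koszul, then
$\sigma_n(1\otimes f^n_i)=(-1)^{n+1}\theta(1\otimes f^n_i)$ by length.
By Corollary \ref{cor:koszul}, formula \eqref{eq:delta} then reads
\[\delta^n(1\otimes f^n_i)=
\sum_{p,q}c_{pq}(n,i,1)\overline{f^1_p}\otimes f^{n-1}_q
+(-1)^n\sum_{p,q}c_{pq}(n,i,n-1)\,1\otimes f^{n-1}_pf^1_q.\]
This is the differential of \cite{GHMS}, signs included. In general the
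higher terms are needed.

\begin{example}
(a) Let $Q$ have arrows $a\colon1\to2$, $b,b'\colon2\to3$,
$c,c'\colon3\to4$ and $g\colon4\to5$. Let $I$ be generated by $ab$,
$r=bc-b'c'$ and $c'g$, and take these as the $f^2_i$. Take $ar$, $bc'g$
and $b'c'g$ as the ${f^2_j}'$. We may then take $f^3=abcg$. Since
$bcg=rg+b'c'g$, formula \eqref{eq:delta} gives, in
$\L\otimes W_2\otimes\L$,
\[\delta^3(1\otimes f^3)=\overline a\otimes r\otimes\overline g
+\overline{ab'}\otimes c'g\otimes1-1\otimes ab\otimes\overline{cg}.\]

(b) Let $\L=k\langle x,y,z\rangle/(xy^{s-1},y^{s-1}z)$, with the family
consisting of paths. For $0\leq j\leq s-2$ the path $xy^{s-1+j}z$ is one
of the $f^3_i$, and it has length $\nu_s(3)+j$. Its $j$-th term is
$\overline{xy^j}\otimes y^{s-1}z\neq0$. So the second bound in Theorem
\ref{thm:bimod} is attained.
\end{example}

\begin{cor}
The left modules $\amalg_i\L\frako(f^n_i)\simeq\L\otimes F_n/F_nJ$ form
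a minimal projective resolution of the left $\L$-module $S$, with
differential
\[1\otimes f^n_i\mapsto(-1)^{n+1}\sum_{j\geq0}
\pi_{n-1}(\sigma_n\alpha_{n-1})^j\sigma_n(1\otimes f^n_i)
\mod \L\otimes F_{n-1}J.\]
\end{cor}
\begin{proof}
The complex $\mathbb P\to\L$ splits as a complex of right modules. Apply
$-\otimes_\L S$.
\end{proof}

Next we extend the cup product formula of \cite{BGSS}. Let
$a\mapsto\overline a$ be the projection $M\to\L$, which kills the
letters of positive degree. Let $\partial\colon M\to\mathbb P$ be the
(continuous) derivation along this projection with $\partial(S)=0$ and
$\partial\gen{f^n_i}=1\otimes f^n_i$. Let
$\partial_2\colon M\to\mathbb P\otimes_\L\mathbb P$ vanish on vertices
and letters and satisfy
\[\partial_2(ab)=\partial_2(a)\overline b+\overline a\partial_2(b)
+(-1)^{|a|}\partial a\otimes\partial b.\]
Thus $\partial$ and $\partial_2$ select one letter and two letters of a
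word, respectively, and project the others to $\L$. In the admissible
case they vanish on all sufficiently long words. Write
$\omega=1\otimes1\in P^0$.

\begin{cor}
The bimodule map $\Delta\colon\mathbb P\to\mathbb P\otimes_\L\mathbb P$
given by $\Delta\omega=\omega\otimes\omega$ and
\[\Delta(\partial y)=\omega\otimes\partial y+\partial y\otimes\omega
+\partial_2dy\qquad(y=\gen{f^n_i})\]
is a chain map lifting the identity of $\L$. Hence the cup product of
cocycles $\varphi\colon P^r\to\L$ and $\psi\colon P^t\to\L$, with
$r,t\geq1$, is represented by
\[1\otimes f^{r+t}_i\mapsto(-1)^{r+1}\sum\lambda\,
\overline a\,\varphi(1\otimes f^r_p)\,\overline b\,
\psi(1\otimes f^t_q)\,\overline c.\]
The sum is over all ways of writing a term of $d\gen{f^{r+t}_i}$ as
$\lambda a\gen{f^r_p}b\gen{f^t_q}c$, with $\lambda$ in $k$ and paths
$a,b,c$ of $Q$.
\end{cor}
\begin{proof}
The map $\partial$ kills $M_{>0}^2$. Applying it to \eqref{eq:Phi} and
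\eqref{eq:d} gives $\partial d\gen f_n=\delta^n(1\otimes f)$ for
$n\geq3$. The same holds for $n=2$, since $\alpha_1=0$. Hence
\[\delta\partial a=\partial da+\overline a\omega-\omega\overline a\]
for all $a$ in $M$, as both sides are derivations and they agree on
letters. Write $\delta$ also for the differential of
$\mathbb P\otimes_\L\mathbb P$, and put
$\chi=\partial_2d+\delta\partial_2$. The last identity gives
\[\chi(ab)-\chi(a)\overline b-\overline a\chi(b)=
(\overline a\omega-\omega\overline a)\otimes\partial b
-\partial a\otimes(\overline b\omega-\omega\overline b).\]
For the map $a\mapsto\omega\otimes\partial a+\partial a\otimes\omega$
the corresponding expression is the negative of this. So the sum of the
two maps is a derivation. It agrees with $\Delta\partial$ on letters,
and hence everywhere. For a letter $y$ of positive degree we get
\[\Delta\delta\partial y=\Delta\partial dy=
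\omega\otimes\delta\partial y+\delta\partial y\otimes\omega
+\delta\partial_2dy=\delta\Delta\partial y.\]
For an arrow $v$, both $\Delta\delta\partial v$ and
$\delta\Delta\partial v$ equal
$\overline v\omega\otimes\omega-\omega\otimes\omega\overline v$. Thus
$\Delta$ is a chain map. Any chain map
$\mathbb P\to\mathbb P\otimes_\L\mathbb P$ lifting the identity computes
the cup product as $(\varphi\otimes\psi)\Delta$ \cite{SW}.
\end{proof}

\section{The limits of the results}\label{section:3}

In this section we examine whether the statements above can be
strengthened. For a Koszul algebra, the same elements $f^n_i$ define the
left and the right resolution \cite{GHMS}. This requires
$W_n\subseteq RW_{n-1}$. One might hope to keep this property in
general, or at least to keep \eqref{eq:GHMS} with elements of $R$
inserted between and around the factors. Neither is possible.

\begin{prop}
Let $I$ be generated in length $2$.
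\begin{enumerate}
\item[(a)] If $W_n\subseteq RW_{n-1}$ for all $n\geq 1$, then $\L$ is
Koszul.
\item[(b)] There is such an ideal $I$ for which
$W_4\not\subseteq RW_1RW_3R$, for every choice of the family.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:GSZ} we have $F_n\cap F_{n-1}I\subseteq F_nJ$. Hence
\begin{equation}\label{eq:min}
f^n_i\notin F_nJ+F_{n-1}I.
\end{equation}

(a) Suppose that $\L$ is not Koszul. Take $n$ least such that some
$f^n_i$ has length $l>n$; then $n\geq3$. The hypothesis gives
$f^n_i\in RW_2$, so
\[f^n_i\in W_{n-1}V^{l-n+1}\cap V^{l-2}W_2=W_{n-1}V^{l-n-1}W_2
\subseteq F_{n-1}I.\]
This contradicts \eqref{eq:min}.

(b) Let $B=k[x,y,z]$. The minimal resolution of $B/(x,y,z)^2$ is
\[0\to B(-4)^3\to B(-3)^8\to B(-2)^6\to B.\]
Its $B$-dual, suitably shifted, is the minimal resolution of a module
$H$, and has generators in degrees $1,2,3,5$. Let
$\L=\left(\begin{smallmatrix}k&H\\0&B\end{smallmatrix}\right)$. One
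vertex simple module has first syzygy $H$, and the other is resolved by
the Koszul complex of $B$. So $W_n\subseteq V^n$ for $n\leq3$, and there
is one element $f^4$, of length $5$.

Suppose that $f^4\in RW_1RW_3R$. Since $W_3\subseteq W_2V\cap VW_2$, we
get
\[f^4\in VW_3V+V^2W_3\subseteq V^2W_2V.\]
Also $f^4\in W_3V^2$, and so $f^4\in(W_3V\cap V^2W_2)V$. But
$W_3V\cap V^2W_2$ is contained in the length $4$ part of
$F_3\cap F_2I=F_4\amalg F'_4$, which is zero. This is a contradiction.
\end{proof}

Nor can the hypothesis on $I$ simply be dropped. Let
$R=k\langle x,y\rangle$, let $\mathfrak m=(x-1,y)$, and put
$I=J^2\cap\mathfrak m^t$ with $t\geq3$. Then
$\L=R/J^2\times R/\mathfrak m^t$. The module $S$ has a free resolution
beginning with ranks $1,2,4$. But a free bimodule resolution has rank at
least $2^t$ in degree $2$, because this is the dimension of
$\Tor_2^\L(R/\mathfrak m,R/\mathfrak m)$.

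Finally we consider the completion of $M$. It plays no role in the
formulas of Section \ref{section:2}, which are all finite. For a given
family it can be needed in Theorem \ref{thm:comult}. For example, let
$I=(x^2,xy,y^2)$ in $k\langle x,y\rangle$. Take $yx^2$ and $yxy$ as the
${f^2_j}'$, and $x^2-yx^2$, $xy-yxy$ and $y^2-yxy$ as the $f^2_i$. The
latter vanish at $x=y=1$, so they do not generate $I$. This is the only
kind of obstruction.

\begin{prop}
Let $I$ be admissible. The uncompleted path algebra on the letters
$\gen{f^n_i}$ has a differential satisfying \textup{(a)} and
\textup{(b)} of Theorem \ref{thm:comult} if and only if $W_2$ generates
$I$ as an ideal. In every case such a differential exists after
adjoining finitely many letters of degree $0$ and equally many of degree
$1$.
\end{prop}
\begin{proof}
The condition is necessary, since $H_0=R/(W_2)$. If it holds, let $M'$
be the uncompleted algebra on $W_1$ and $W_2$ with $d\gen f_2=f$. Then
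$H_0(M')=\L$.

If it fails, we enlarge $M'$. Let $z=(z_1,\dots,z_t)$ be a row of
uniform generators of $I$ as a right ideal. From $I=F_2+JI$ and
$J^\ell\subseteq I$ we get $I=(W_2)+I^2$. So $z\equiv zb$ modulo $(W_2)$
for a matrix $b$ with $b_{ij}\in\frakt(z_i)I\frakt(z_j)$. Adjoin letters
$u_{ij}$ and $u'_{ij}$ from $\frakt(z_i)$ to $\frakt(z_j)$, of degrees
$0$ and $1$, and put $du'=u-b-bu$ as matrices. In $H_0(M')$ we have
$zu=zb+zbu=z+zu$. Hence $z=0$, then $b=0$, and then $u=0$. Thus again
$H_0(M')=\L$.

Suppose that $n\geq1$ and that the letters from $W_1,\dots,W_{n+1}$ have
been adjoined so that (a) holds. Up to signs, $\mathbb L(M')$ contains
$L^{n+1}\to\cdots\to L^0$ as a subcomplex. The quotient is zero or is
the contractible complex given by $u'_{ij}\mapsto u_{ij}$. Lemma
\ref{lem:compare} and the nilpotence of $\rrad$ give successively
$H_j(M')=0$ for $0<j<n$.

Each $f=f^{n+2}_i$ defines a cycle in the top term of $\mathbb L(M')$.
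By Lemma \ref{lem:compare} there is a cycle $a$ in $M'_n$ with
\[\lead(a)\equiv(-1)^n\gen f_{n+1}\mod Y_{n+1}\otimes dM'_1.\]
For $y$ in $Y_{n+1}$ and $m$ in $M'_1$ we have
$\lead d(ym)=\pm y\,dm$. So we may change $a$ by a boundary to make the
congruence an equality. Adjoin the letter $\gen f$ with
$d\gen f=\frako(f)a\frakt(f)$. Then (a) holds for the new letters, and
the union over all $n$ has the required properties.
\end{proof}

We have not been able to decide whether, for every admissible ideal $I$,
the family can be chosen so that $W_2$ generates $I$.

\end{document}
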